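\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\bV}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Reflection Positivity and Conformal Four-Point Functions\\ of Arbitrary Spin}
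\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A unitary euclidean conformal field theory is given by conformally covariant, reflection positive correlation functions on the sphere $\bS^d$, $d\geq 2$. Kravchuk, Qiao and Rychkov showed that its scalar four-point functions continue to tempered Wightman distributions on Minkowski space. We prove this for bosonic and fermionic fields of arbitrary spin. We also show that the continuation defines covariant local distributions on the whole Lorentzian cylinder $\R\times\bS^{d-1}$, with bounds that are uniform in time. No operator product expansion, discreteness of the spectrum or condition on higher correlation functions is assumed. An example shows that, in every dimension, temperedness, reflection positivity and merely euclidean covariance do not suffice to obtain tempered Wightman functions.
\end{abstract}

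\section*{Introduction}

Reflection positivity was introduced by Osterwalder and Schrader to recover a relativistic quantum field from its euclidean correlation functions. In \cite{OS73} they asserted that temperedness, euclidean covariance and reflection positivity lead to tempered Wightman distributions, which are local if the euclidean functions are symmetric. The proof had a gap. The corrected theorem \cite{OS75} (see also \cite{Gl74}) needs a \emph{linear growth condition}, which controls all $n$-point functions at once. This condition is used even if one is only interested in a single $n$.

For conformal theories, L\"uscher and Mack \cite{LM75} derived from reflection positivity a unitary representation of the universal covering of ${\rm SO}_{2,d}(\R)_0$. They continued the correlation functions to complex domains bounded by the cylinder $\R\times\bS^{d-1}$, but did not obtain distributions on it. The linear growth condition is not among the axioms of the conformal bootstrap, and Kravchuk, Qiao and Rychkov \cite{KQR21} asked what these axioms imply without it. They proved the Wightman axioms for four-point functions of scalar primary fields on Minkowski space, by estimating the operator product expansion in the radial cross ratios of \cite{PRER12,HR13}. Tensor fields were postponed because of the complexity of their tensor structures, and fermions were not considered. The passage to the cylinder was also left for later work (see also the thesis \cite{Qi22}). These cases matter because the Lorentzian bootstrap works with currents and stress tensors, and with points that lie in no common Minkowski patch.

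In the present paper we settle the four-point problem in full. Starting from one continuous four-point function, with fields of any spin and statistics, we construct tempered Wightman distributions on Minkowski space (Theorem~\ref{thm:mink}) and conformally covariant local distributions on the cylinder (Theorem~\ref{thm:cyl}). Conformal block expansions converge there as distributions (Corollary~\ref{cor:ope}).

Our method uses neither cross ratios nor tensor structures. We continue the Hilbert space vector $\Psi(x_1,x_2)$ created by two fields in the unit ball. The complexification of this ball is the Lie ball, a Riemannian symmetric space of rank two. By moving their midpoint to the origin, a unitary conformal transformation turns any two of its points into an antipodal pair $(w,-w)$. The vector $\Psi(w,-w)$ is in turn obtained from a euclidean one by a contraction. This gives a power bound on every sheet of the continuation (Theorem~\ref{thm:ext}). The antipodal frame and the crossing argument in Lemma~\ref{lem:cross} go back to \cite{PRER12}. The strategy of bounding complex configurations by collinear euclidean ones is that of \cite{KQR21}.

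We do not treat five or more points. For these our method gives no information.

This paper is organized as follows. Section~\ref{sec:1} contains the axioms and the associated unitary representation. In Section~\ref{sec:2} we continue $\Psi$ holomorphically, and in Section~\ref{sec:3} we take boundary values. Section~\ref{sec:4} shows that conformal symmetry cannot be dropped from the temperedness proof. There we construct, for every $d\geq2$, functions that satisfy all axioms of \cite{OS73} except symmetry and whose three-point Wightman function is not tempered.

\tableofcontents

\subsection*{Notation}

Throughout $d\geq2$. Elements of $\C^d$ are written $z=(z_0,\mathbf z)$, and $z^2=z\cdot z$ is the complex bilinear square. The open unit ball of $\R^d$ is denoted $B$, and $\bS^d=\R^d\cup\{\infty\}$. The \emph{Lie ball} is $\bD=\{z\in\C^d: r(z)<1\}$, where $r$ is the norm
\[ r(z)=\Big(|z|^2+\sqrt{|z|^4-|z^2|^2}\Big)^{1/2}. \]
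Thus $\bD\cap\R^d=B$. The simply connected group $G=\Spin_{1,d+1}(\R)_0$ acts conformally on $\bS^d$. We write $a_t=\exp(tX_0)\in G$ for the dilation $x\mapsto e^{-t}x$, and $c\in G$ for a lift of the Cayley transform
\[ c(z)=\frac{(z^2-1,\,2\mathbf z)}{(z+e_0)^2}. \]
It maps the half space $\{x_0>0\}$ onto $B$, and the tube
\[ T=\{z\in\C^d:\Re z_0>|\Im\mathbf z|\} \]
biholomorphically onto $\bD$ (\cite[Ch.~X]{FK94}). Note that $z^2\neq0$ on $T$. Scalar products are antilinear in the first argument. The letters $C$ and $a$ denote positive constants that may change from line to line.

\section{Reflection positive four-point functions}\label{sec:1}

In this section we state the axioms and derive their representation theoretic consequences.

\subsection{The axioms}

Let $V$ be a finite-dimensional Hilbert space with a unitary representation of $\Spin_d(\R)$ and a commuting hermitian operator $\Delta$. It stands for a finite collection of primary fields, with $\Delta$ giving their dimensions. We fix an invariant decomposition of $V$ into a bosonic and a fermionic part. The group
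\[ K_\C=\C\times\Spin_d(\C) \]
acts on $\C^d$ by $(\zeta,R)z=e^\zeta Rz$, and holomorphically on $V$ by $\rho(\zeta,R)=e^{\zeta\Delta}R$. The restriction of $\rho$ to $K=i\R\times\Spin_d(\R)$ is unitary.

The representation $\rho$ defines a $G$-homogeneous vector bundle $\bV$ over $\bS^d$. Translations trivialize it over $\R^d$, where
\[ g(x,v)=(gx,J(g,x)v),\qquad J(g,x)=\rho(g'(x)). \]
Here the derivative $g'(x)$ is understood as an element of $\R\times\Spin_d(\R)$. For pairs $x=(x_1,x_2)$ we put $J_2(g,x)=J(g,x_1)\otimes J(g,x_2)$, and likewise $\rho_2=\rho\otimes\rho$.

Let $\tau$ be the involution of $G$ induced by the reflection $x\mapsto x/x^2$ in $\partial B$. We fix a continuous antilinear bundle automorphism $\theta$ of $\bV$ covering this reflection, with $\theta(g\xi)=\tau(g)\theta(\xi)$. It describes the conjugation of fields.

\begin{defn}\label{def:ax}
A \emph{unitary conformal four-point function} is a continuous function $S(\xi_1,\ldots,\xi_4)$, defined for $\xi_j\in\bV$ with distinct base points and linear on the fibers, that has the following properties.
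\begin{description}
\item[\rm(C1)] $S$ is $G$-invariant.
\item[\rm(C2)] The kernel $S(\theta\xi_2,\theta\xi_1,\eta_1,\eta_2)$ is positive definite on the set of pairs with distinct base points in $B$.
\item[\rm(C3)] $S$ is symmetric, up to the usual signs for fermions.
\item[\rm(C4)] For any two pairs as in (C2), the function $t\mapsto S(\theta\xi_2,\theta\xi_1,a_t\eta_1,a_t\eta_2)$ is bounded on $[0,\infty[$.
\end{description}
\end{defn}

\begin{rem}
Condition (C4) is a weak form of the cluster property. Both (C2) and (C4) follow from a convergent operator product expansion with positive norms and non-negative dimensions (cf.\ \cite[Sect.~3]{KQR21}). Two- and three-point functions are included by adding the identity field to $V$.
\end{rem}

{}From now on we fix such an $S$. By (C2) there exist a Hilbert space $\cH$ and linear maps $\Psi(x_1,x_2)\colon V\otimes V\to\cH$, defined for $x_1\neq x_2$ in $B$, whose ranges span a dense subspace and which realize the kernel:
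\begin{equation}\label{eq:ker}
\la\Psi(\xi_1,\xi_2),\Psi(\eta_1,\eta_2)\ra=S(\theta\xi_2,\theta\xi_1,\eta_1,\eta_2).
\end{equation}
Here $\Psi(\xi_1,\xi_2):=\Psi(x_1,x_2)(v_1\otimes v_2)$ for $\xi_j=(x_j,v_j)$. Since $S$ is continuous, so is $\Psi$.

\subsection{The representation of the dual group}

Let $\g=\fh\oplus\fq$ be the $\tau$-eigenspace decomposition of the Lie algebra of $G$. The stabilizer $H=\Spin_{1,d}(\R)_0$ of $B$ has Lie algebra $\fh$. The compression semigroup of $B$ is
\[ \Gamma=\{g\in G:gB\subseteq B\}=H\exp(\mathcal C), \]
where $\mathcal C\subseteq\fq$ is the closure of $\Ad(H)\R_+X_0$ (\cite[Prop.~6.5]{NO14}).

Let $G^c$ be the simply connected Lie group with Lie algebra $\g^c=\fh\oplus i\fq\cong\mathfrak{so}_{2,d}(\R)$. It acts holomorphically and transitively on $\bD$, and $B$ is the totally geodesic orbit $H.0$. As $G^c\times\bD$ is simply connected, $g'(z)$ has a continuous lift to $K_\C$ which is trivial for $g=1$. This defines $J(g,z)=\rho(g'(z))$ for $g\in G^c$ and $z\in\bD$.

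\begin{prop}\label{prop:rep}
The formula
\begin{equation}\label{eq:cov}
\pi(g)\Psi(x)=\Psi(gx)J_2(g,x),\qquad g\in\Gamma,
\end{equation}
defines a contraction representation of $\Gamma$ on $\cH$, which is unitary on $H$. We have $\pi(a_t)=e^{-tD}$ with $D\geq0$. There is a unitary representation $U$ of $G^c$ with $U(\exp X)=\pi(\exp X)$ for $X\in\fh$, and the following assertions hold.
\begin{description}
\item[\rm(i)] If $M$ is the selfadjoint generator of the rotations in a coordinate plane, then $D\pm M\geq0$.
\item[\rm(ii)] For each $\eps>0$ there is a holomorphic $B(\cH)$-valued function $F_\eps$ on a neighborhood of $0$ in $\g_\C$ with
\[ F_\eps(X)=\pi(\exp(X)a_\eps)\ \text{ for }X\in\g,\qquad F_\eps(X)=U(\exp X)e^{-\eps D}\ \text{ for }X\in\g^c. \]
\end{description}
\end{prop}

\begin{proof}
By (C1), the prescriptions \eqref{eq:cov} for $g$ and $\tau(g)^{-1}$ are formally adjoint. Hence they define operators on the span of the ranges of $\Psi$, and these are unitary for $g\in H$. For $u$ in this span, $\|\pi(a_t)u\|^2=\la u,\pi(a_{2t})u\ra$ is logarithmically convex in $t$ by the Cauchy--Schwarz inequality. It is bounded by (C4), hence non-increasing. Thus $\pi(a_t)$ is a selfadjoint contraction. The set $H\{a_t:t>0\}H$ is dense in $\Gamma$ and $\Psi$ is continuous, so that $\pi$ is a strongly continuous involutive contraction representation.

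The L\"uscher--Mack Theorem (\cite{LM75}, \cite[Sect.~9.5]{HN93}) associates to any such representation a unitary representation $U$ of $G^c$ with $U(\exp X)=\pi(\exp X)$ for $X\in\fh$ and $\pi(\exp Y)=e^{dU(Y)}$ for $Y\in\mathcal C$. Here $dU$ is extended complex linearly and operators are replaced by their closures. For $Y_0=-iX_0\in\g^c$ this gives $-i\,dU(Y_0)=D\geq0$. Therefore $-i\,dU(Y)\geq0$ for all $Y$ in the closed convex invariant cone $W\subseteq\g^c$ generated by $Y_0$.

(i) A coordinate plane determines a subalgebra $\mathfrak{so}_{2,2}(\R)\cong\mathfrak{sl}_2(\R)\oplus\mathfrak{sl}_2(\R)$ containing $Y_0$. Write $Y_0=Y_++Y_-$ accordingly. The elements $Y_\pm$ are elliptic, and $-i\,dU(Y_\pm)=\frac12(D\pm M)$. In the first factor we can write $Y_+=N_1+N_2$ with nilpotent elements on which a hyperbolic one-parameter group $h_s$ of that factor acts by $e^{s}$ and $e^{-s}$. Then $e^{-|s|}\Ad(h_s)Y_0$ tends to $N_1$ for $s\to\infty$ and to $N_2$ for $s\to-\infty$. Hence $Y_+\in W$, and likewise $Y_-\in W$.

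(ii) The cone $W$ is pointed and $Y_0$ lies in its interior $W^0$. The Olshanski semigroup $G^c\operatorname{Exp}(iW^0)$ is a complex manifold locally isomorphic to $G_\C$. By \cite[Thm.~XI.2.3]{Ne00},
\[ g\operatorname{Exp}(iY)\mapsto U(g)e^{i\,dU(Y)} \]
is a holomorphic representation of this semigroup. It agrees with $\pi$ on a neighborhood of $a_\eps=\exp(i\eps Y_0)$ in $H\exp(\mathcal C)$. Let $F_\eps(X)$ be its value at $\exp(X)a_\eps$.
\end{proof}

\begin{lem}\label{lem:loc}
The function $\Psi$ extends holomorphically to a complex neighborhood of each pair $x$ of distinct points of $B$. For $z$ near $x$ and $g\in G^c$ near $1$, we have
\begin{equation}\label{eq:loccov}
U(g)\Psi(z)=\Psi(gz)J_2(g,z).
\end{equation}
Moreover, $S$ is real analytic.
\end{lem}

\begin{proof}
Choose $\eps>0$ with $e^\eps x\in B\times B$. For real $z$ near $x$ and small $X\in\g$, formula \eqref{eq:cov} gives
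\begin{equation}\label{eq:F}
\Psi(\exp(X)z)J_2(\exp X,z)=F_\eps(X)\Psi(e^\eps z)\rho_2(\eps,1).
\end{equation}
As $G$ acts transitively on pairs of distinct points, $X\mapsto\exp(X)x$ is a submersion at $0$. Hence \eqref{eq:F} with $z=x$ shows that $\Psi$ is real analytic at $x$. Since $x$ is arbitrary, both sides of \eqref{eq:F} extend holomorphically in $(X,z)$. For $X\in\g^c$ we obtain \eqref{eq:loccov}.

Any four distinct points can be split into two pairs by a sphere. By (C1), (C3) and \eqref{eq:ker}, the function $S$ is therefore locally a scalar product of real analytic functions. (The map $\theta$ is real analytic because it is equivariant.)
\end{proof}

\section{Holomorphic extension to the Lie ball}\label{sec:2}

We now continue $\Psi$ to all pairs in $\bD$ that are not null separated. We begin with the pairs that are symmetric about the origin.

\subsection{Antipodal pairs}

\begin{lem}\label{lem:cross}
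For $0<r<1$ we have $\|\Psi(re_0,-re_0)\|\leq C\big(r(1-r)\big)^{-2\|\Delta\|}$.
\end{lem}

\begin{proof}
For $r=e^{-t}/2\leq1/2$ this follows from
\[ \Psi(re_0,-re_0)=e^{-tD}\Psi(e_0/2,-e_0/2)\rho_2(t,1). \]
Let $r\geq1/2$, and fix a continuous norm on the bundle $\bV$. The maps $\theta^{\pm1}$ and $c$ are bounded with respect to it. For homogeneous unit vectors $v_1,v_2\in V$, the number $\|\Psi(re_0,-re_0)(v_1\otimes v_2)\|^2$ is a value of $S$ on bounded vectors over the points
\[ -r^{-1}e_0,\quad r^{-1}e_0,\quad re_0,\quad -re_0. \]
By (C3) we may move the two positive multiples of $e_0$ to the last two places. The Cayley transform maps them to $\pm se_0$, where $s=\frac{1-r}{1+r}\leq\frac13$. It maps the other two points to the reflections of $\pm se_0$ in $\partial B$. Now (C1), \eqref{eq:ker} and the Cauchy--Schwarz inequality bound our number by $C\|\Psi(se_0,-se_0)\|^2$. The first case applies to this expression.
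\end{proof}

Consider the complex manifold $Y=\C\times\{n\in\C^d:n^2=1\}$. The map
\[ y=(\zeta,n)\mapsto w(y)=e^\zeta n \]
is a covering of $\{w\in\C^d:w^2\neq0\}$. It identifies the set $\R\times\bS^{d-1}$ of \emph{real points} of $Y$ with $\R^d\setminus\{0\}$. The group $K_\C$ acts transitively on $Y$. We put $Y_1=\{y\in Y:w(y)\in\bD\}$.

\begin{prop}\label{prop:anti}
The manifold $Y_1$ is connected. It carries a holomorphic function $\psi$ that equals $\Psi(w,-w)$ at real points. With $w=w(y)$ and $r=r(w)$, we have
\begin{equation}\label{eq:anti}
\|\psi(y)\|\leq C\big(r(1-r)\big)^{-2\|\Delta\|}\Big(\frac{r^2}{|w^2|}\Big)^{\|\Delta\|+j},
\end{equation}
where $j$ is the norm of the generator of a plane rotation on $V$.
\end{prop}

\begin{proof}
Let $P_E$ be the spectral projection of $D$ for $[0,E]$. It commutes with rotations. By Proposition~\ref{prop:rep}(i), the generators of dilations and rotations are bounded on $P_E\cH$. We thus obtain a holomorphic representation $\pi_E$ of $K_\C$ on $P_E\cH$ with $\pi_E(\zeta,1)=e^{\zeta D}$. It is unitary on $K$.

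Put $y_r=(\log r,e_0)$. The holomorphic function
\[ \kappa\mapsto\pi_E(\kappa)P_E\Psi(e_0/2,-e_0/2)\rho_2(\kappa)^{-1} \]
on $K_\C$ is right invariant under $\Spin_{d-1}(\R)$ by \eqref{eq:cov}. It is therefore right invariant under $\Spin_{d-1}(\C)$, the stabilizer of $y_{1/2}$. Hence it defines a holomorphic function $\psi_E$ on $Y$ with
\begin{equation}\label{eq:equiv}
\psi_E(\kappa y)=\pi_E(\kappa)\psi_E(y)\rho_2(\kappa)^{-1}.
\end{equation}
By \eqref{eq:cov}, $\psi_E=P_E\Psi(w,-w)$ at the real points of $Y_1$. Further, $\psi_E=P_E\psi_{E'}$ for $E\leq E'$.

If $n^2=1$, then $\Re n\perp\Im n$ and $|\Re n|^2-|\Im n|^2=1$. A real rotation therefore takes $n$ to $\cosh(t)e_0+i\sinh(t)e_1$ with $t\geq0$. This vector has Lie norm $e^t$. Let $R_{it}$ be the rotation of the $(e_0,e_1)$-plane by the angle $it$, and put $b_t=(-t,R_{it})\in K_\C$. It follows that the elements of $Y_1$ are precisely
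\[ y=kb_ty_r\quad\text{with}\quad k\in K,\ t\geq0,\ 0<r<1, \]
and that $r(w)=r$ and $|w^2|=r^2e^{-2t}$. In particular, $Y_1$ is connected.

The operator $\pi_E(b_t)=e^{-t(D\pm M)}$ is a contraction by Proposition~\ref{prop:rep}(i). Thus \eqref{eq:equiv} gives
\[ \|\psi_E(y)\|\leq\|\Psi(re_0,-re_0)\|\,e^{2t(\|\Delta\|+j)}. \]
By Lemma~\ref{lem:cross}, all $\psi_E$ satisfy \eqref{eq:anti} with the same constant. They are compatible projections of one another, so they converge pointwise for $E\to\infty$. The convergence is locally bounded, so that the limit $\psi$ is holomorphic.
\end{proof}

\subsection{Arbitrary pairs}

Let
\[ \cX=\{(z_1,z_2)\in\bD\times\bD:(z_1-z_2)^2\neq0\}. \]
If $g'(z)=(\zeta,R)$, we put $\lambda(g,z)=|e^\zeta|$. Then
\begin{equation}\label{eq:null}
|(gz_1-gz_2)^2|=\lambda(g,z_1)\lambda(g,z_2)|(z_1-z_2)^2|,
\end{equation}
so that $\cX$ is $G^c$-invariant. With its Bergman metric, $\bD$ is a Riemannian symmetric space of non-compact type. The point reflection at $0$ is $z\mapsto-z$. Let $\fp\subseteq\g^c$ be the corresponding space of infinitesimal transvections. Any two points of $\bD$ have a unique midpoint $\exp(X).0$ with $X\in\fp$, and $X$ depends real analytically on them. Hence
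\[ \widetilde\cX:=\fp\times Y_1\to\cX,\qquad (X,y)\mapsto\exp(X).(w(y),-w(y)), \]
is a connected real analytic covering. We give $\widetilde\cX$ the induced complex structure. Pairs in $B$ lift to the points $(X,y)$ with $X\in\fp\cap\fh$ and $y$ real, and we identify them with these lifts.

\begin{thm}\label{thm:ext}
The function $\Psi$ extends holomorphically to $\widetilde\cX$. At every point over $(z_1,z_2)\in\cX$ it satisfies
\begin{equation}\label{eq:main}
\|\Psi\|\leq C\Big(|(z_1-z_2)^2|\,(1-r(z_1))\,(1-r(z_2))\Big)^{-a},
\end{equation}
with constants that do not depend on the sheet.
\end{thm}

\begin{proof}
Define
\[ \Psi(X,y)=U(\exp X)\,\psi(y)\,J_2\big(\exp X,(w,-w)\big)^{-1}. \]
By \eqref{eq:cov} this agrees with the given function on pairs in $B$. By \eqref{eq:equiv} we can write locally
\[ \psi(y)=e^{-\eps D}\psi((\eps,1)y)\rho_2(\eps,1)\quad\text{for small }\eps>0. \]
The map $g\mapsto U(g)e^{-\eps D}$ is real analytic by Proposition~\ref{prop:rep}(ii). Hence $\Psi$ is real analytic on $\widetilde\cX$.

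Near $y_{1/2}$, the function $\psi$ agrees with the restriction to antipodal pairs of the local extension from Lemma~\ref{lem:loc}, because both are holomorphic and coincide at real points. By \eqref{eq:loccov}, $\Psi$ therefore agrees with that local extension near $(0,y_{1/2})$. So the real analytic form $\overline\partial\Psi$ vanishes on an open set, and hence on all of $\widetilde\cX$.

It remains to prove the estimate. Let $\sigma$ be the larger of the Bergman distances of $z_1$ and $z_2$ from $0$. The distance of $z\in\bD$ from $0$ is bounded above and below by multiples of $\operatorname{artanh}r(z)$. Therefore
\[ e^\sigma\leq C\big((1-r(z_1))(1-r(z_2))\big)^{-a}. \]
Metric balls are convex, so that $|X|\leq\sigma$. The distance of $w$ from $0$ is half the distance between $z_1$ and $z_2$, hence at most $\sigma$. Consequently $(1-r(w))^{-1}\leq Ce^{a\sigma}$.

The elements of $\fp$ act by polynomial vector fields, whose derivatives are bounded on $\bD$ by $C|X|$. Gronwall's Lemma shows that $\|J(\exp X,\cdot)^{\pm1}\|$ and $\lambda(\exp X,\cdot)^{\pm1}$ are at most $e^{a\sigma}$ on $\bD$. With \eqref{eq:null} we get
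\[ r(w)^2\geq|w^2|\geq\tfrac14e^{-2a\sigma}|(z_1-z_2)^2|. \]
Inserting these bounds into \eqref{eq:anti} proves \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:ward}
Differentiating \eqref{eq:loccov} gives, for $X\in\g^c$ and every smooth vector $u$ of $U$, the Ward identity
\[ \la u,\mathcal L_X\Psi\ra=-\la dU(X)u,\Psi\ra. \]
Here $\mathcal L_X$ is a holomorphic first order differential operator with polynomial coefficients. By analytic continuation the identity holds on all of $\widetilde\cX$.
\end{rem}

\section{Boundary values}\label{sec:3}

We shall use the following classical facts (\cite[\S26]{Vl66}, \cite[Thm.~3.1.15]{Ho90}). Let $f$ be holomorphic on the tube $\R^N+i\Lambda$ over an open convex cone $\Lambda$, with values in a Hilbert space. Suppose that it has \emph{moderate growth}:
\[ \|f(x+iy)\|\leq C(1+|x|+|y|)^a\big(1+\dist(y,\partial\Lambda)^{-a}\big). \]
Then $y\mapsto f(\cdot+iy)$ extends continuously to $\overline\Lambda$ as a family of tempered distributions. The Fourier transform of the \emph{boundary value}, the member at $y=0$, is supported in the dual cone. The existence statement also holds locally and with continuous parameters. It follows by integrating by parts more than $a+1$ times along a fixed direction in $\Lambda$. In particular, if the bound is uniform in $x$, then the boundary value is continuous with respect to the $L^1$-norms of finitely many derivatives of the test function.

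\subsection{Minkowski space}

We identify Minkowski space with the edge $\{(-it,\mathbf x):t\in\R,\ \mathbf x\in\R^{d-1}\}$ of $T$. It is the fixed point set of the involution $z^*=(-\overline{z_0},\overline{\mathbf z})$, which exchanges $T$ and $-T$. The bundle map $c^{-1}\theta c$ covers the time reflection and normalizes the translations. It therefore has the form $(x,v)\mapsto(x^*,\Theta v)$ with an antilinear automorphism $\Theta$ of $V$. For $V\otimes V$-valued test functions of two Minkowski points, let $f^*$ be obtained from $f$ by applying $\Theta\otimes\Theta$ and reversing the order of the arguments and of the tensor factors. We put
\[ T_2=\{(z_1,z_2):z_1,\,z_2-z_1\in T\},\qquad T_4=\{(z_1,\ldots,z_4):z_{j+1}-z_j\in T\}. \]

\begin{thm}\label{thm:mink}
Let $S$ be a unitary conformal four-point function. Its restriction to the real points of $T_4$ extends to a holomorphic function of moderate growth on $T_4$. The boundary value $\mathcal W$ is a tempered distribution with the following properties.
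\begin{description}
\item[\rm(i)] It is Poincar\'e covariant and satisfies the spectrum condition.
\item[\rm(ii)] There is an $\cH$-valued tempered distribution $\Phi$ with $\mathcal W(f^*\otimes g)=\la\Phi(f),\Phi(g)\ra$. In particular, Wightman positivity holds.
\item[\rm(iii)] It is graded symmetric in any two adjacent arguments where these are spacelike separated.
\end{description}
\end{thm}

\begin{proof}
The convex set $T_2$ is mapped into $\cX$ by $c$. This map has a unique lift to $\widetilde\cX$ that extends the given lift on the convex set of real points. Hence
\[ \Psi^+(z)=\Psi(cz)J_2(c,z) \]
is holomorphic on $T_2$. The norm of $\rho(\kappa)$ is bounded by a power of $\|\kappa\|+\|\kappa^{-1}\|$, where $\kappa\in K_\C$ is regarded as a $d\times d$ matrix. By \eqref{eq:main}, $\|\Psi^+\|$ is therefore bounded by a continuous semialgebraic function on $T_2$. Such a function has moderate growth, as one sees by applying \cite[Prop.~2.6.2]{BCR98} on the graph of $\dist(\cdot,\partial T_2)^{-1}$. Let $\Phi$ be the boundary value of $\Psi^+$.

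For $z\in T_4$ with $z_3,-z_2\in T$, put
\begin{equation}\label{eq:W}
\mathcal W(z)(\Theta v_1,\Theta v_2,v_3,v_4)
=\big\la\Psi^+(z_2^*,z_1^*)(v_2\otimes v_1),\ \Psi^+(z_3,z_4)(v_3\otimes v_4)\big\ra .
\end{equation}
This is holomorphic in $z$ and equals $S$ at real points, so it is translation invariant. Translating $(z_2+z_3)/2$ to the origin extends it to a function of moderate growth on $T_4$. This proves temperedness and the spectrum condition. Taking boundary values in \eqref{eq:W} gives (ii). The differential equations that express the euclidean covariance of $S$ hold on $T_4$ by analytic continuation. On the boundary they express Poincar\'e covariance.

It remains to prove (iii). Any spacelike pair can be moved by a Poincar\'e transformation to a pair $(p,q)$ of distinct points in the plane $z_0=0$. By covariance, it suffices to prove the symmetry when the two arguments in question are near $(p,q)$ and the other two are arbitrary.

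\emph{The outer pairs.} Let $N$ be a convex complex neighborhood of $(p,q)$ on which $|(z_1-z_2)^2|$ is bounded below. By Theorem~\ref{thm:ext}, the euclidean functions $\Psi^+(z_1,z_2)$ and $\Psi^+(z_2,z_1)$ both extend with moderate growth to the convex set $N\cap(T\times T)$. By (C3) they agree up to the graded flip of $V\otimes V$. The parts of this set where $z_2-z_1\in T$ and where $z_1-z_2\in T$ are convex and contain real points. So the branches defining $\Phi(x_1,x_2)$ and $\Phi(x_2,x_1)$ are restrictions of these extensions. Hence $\Phi$ is graded symmetric near $(p,q)$. By (ii), this settles the first two and the last two arguments of $\mathcal W$.

\emph{The middle pair.} By Lemma~\ref{lem:loc}, $S$ extends holomorphically to a convex neighborhood $N'$ of $(-e_0,p,q,e_0)$. Let $T_4'$ be obtained from $T_4$ by exchanging $z_2$ and $z_3$, and let $\mathcal W'$ be the corresponding graded permutation of $\mathcal W$. The sets $N'\cap T_4$ and $N'\cap T_4'$ are convex and contain real points. By (C3), $\mathcal W$ and $\mathcal W'$ agree there with the extension of $S$.

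Now take boundary values in $z_2,z_3$ only, and apply $\mathcal W-\mathcal W'$ to a test function supported close to $(p,q)$. The result is a holomorphic function of $(z_1,z_4)\in(-T)\times T$. It vanishes near $(-e_0,e_0)$, hence everywhere. Its boundary value therefore vanishes as well.
\end{proof}

\subsection{The Lorentzian cylinder}

The cylinder $Z=\R\times\bS^{d-1}$ covers the Shilov boundary of $\bD$ by $(t,n)\mapsto e^{it}n$. The action of $G^c$ and the cocycle $J$ extend to this boundary and lift to $Z$. We trivialize the resulting bundle over $Z$ by the frame $e^{it\Delta}$. Two points of $Z$ are spacelike separated if $|t-t'|$ is smaller than the angle between $n$ and $n'$. The group $G^c$ acts transitively on such pairs, because the points spacelike to a given one form a Minkowski patch. The conjugation $f\mapsto f^*$ of test functions is now defined by the restriction of $\theta$ to $\partial B$.

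\begin{thm}\label{thm:cyl}
Let $S$ be a unitary conformal four-point function. For $n_1,\ldots,n_4\in\bS^{d-1}$, the function
\[ S(e^{\zeta_1}n_1,\ldots,e^{\zeta_4}n_4)\,(e^{\zeta_1\Delta}\otimes\cdots\otimes e^{\zeta_4\Delta}) \]
extends holomorphically from real $\zeta_1>\cdots>\zeta_4$ to the tube $\Re\zeta_1>\cdots>\Re\zeta_4$. It has a boundary value $\mathcal W_Z$, which is a distribution on $Z^4$. For some $C$ and $N$, all test functions satisfy
\begin{equation}\label{eq:L1}
|\mathcal W_Z(f)|\leq C\sum_{|\alpha|\leq N}\|\partial_t^\alpha f\|_{L^1(Z^4)}.
\end{equation}
There is a $G^c$-equivariant $\cH$-valued distribution $\Phi_Z$ on $Z^2$ with
\[ \mathcal W_Z(f^*\otimes g)=\la\Phi_Z(f),\Phi_Z(g)\ra. \]
In particular, $\mathcal W_Z$ is $G^c$-invariant and positive. It is graded symmetric in any two adjacent arguments where these are spacelike separated.
\end{thm}

\begin{proof}
Let $0>\Re\zeta_1>\Re\zeta_2$ and $z_j=e^{\zeta_j}n_j$, so that $r(z_j)=e^{\Re\zeta_j}$. If $\gamma$ is the angle between $n_1$ and $n_2$, then
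\[ |(z_1-z_2)^2|=|e^{\zeta_1}-e^{\zeta_2+i\gamma}|\,|e^{\zeta_1}-e^{\zeta_2-i\gamma}|\geq\big(e^{\Re\zeta_1}-e^{\Re\zeta_2}\big)^2. \]
The space of these parameters $(\zeta,n)$ deformation retracts onto its part with real $\zeta$. Hence its map to $\cX$ has a unique lift to $\widetilde\cX$ that extends the given lift of real pairs. Put
\[ \Psi_Z(\zeta,n)=\Psi(z_1,z_2)(e^{\zeta_1\Delta}\otimes e^{\zeta_2\Delta}). \]
The estimate \eqref{eq:main} holds on every sheet. For bounded $\Re\zeta$ it gives
\[ \|\Psi_Z(\zeta,n)\|\leq C\,|\Re\zeta_1|^{-a}\,|\Re(\zeta_1-\zeta_2)|^{-a}, \]
uniformly in $\Im\zeta$ and $n$. Therefore $\Psi_Z$ has a boundary value $\Phi_Z$.

We have $\theta(a_t\xi)=a_{-t}\theta(\xi)$. As in \eqref{eq:W}, the scalar product of two values of $\Psi_Z$ thus continues the four-point function to $\Re\zeta_1>\Re\zeta_2>0>\Re\zeta_3>\Re\zeta_4$. Invariance under dilations extends it to the whole tube. The bounds are uniform in $\Im\zeta$, which gives \eqref{eq:L1} and the formula for $\mathcal W_Z(f^*\otimes g)$.

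In the coordinates $(\zeta,n)$, the operators $\mathcal L_X$ from Remark~\ref{rem:ward} have coefficients that are entire in $\zeta$ and smooth in $n$. The Ward identities therefore pass to the boundary value. For a smooth vector $u$ and a test function $f$, they say that
\[ \la U(\exp sX)u,\Phi_Z(\exp(sX).f)\ra \]
does not depend on $s$. Hence $\Phi_Z$ is equivariant.

By transitivity, it suffices to prove locality near pairs $(0,n),(0,n')$ with $n\neq n'$. For the outer pairs, the argument of Theorem~\ref{thm:mink} applies with $\bD\times\bD$ in place of $T\times T$. For the middle pair, Lemma~\ref{lem:loc} shows that the two orderings have a common holomorphic extension to a neighborhood of $\zeta=(1,0,0,-1)$, for $(n_2,n_3)$ near $(n,n')$. By compactness this neighborhood can be chosen independent of $n_1$ and $n_4$. Smear the difference of the two orderings in the middle arguments, close to the given pair. The result is holomorphic for $\Re\zeta_1>0>\Re\zeta_4$ and vanishes near $(\zeta_1,\zeta_4)=(1,-1)$. So it vanishes identically, and so does its boundary value.
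\end{proof}

Mack \cite{Ma77} proved convergence of the operator product expansion on the vacuum under the assumption of the Wightman axioms. Here it follows from the euclidean data.

\begin{cor}\label{cor:ope}
Let $P_1,P_2,\ldots$ be mutually orthogonal projections that commute with $U$ and have sum $1$. Each term $\la\Psi,P_k\Psi\ra$ of the corresponding expansion of $S$ has a boundary value on Minkowski space and on the cylinder. The series of these boundary values converge as distributions to $\mathcal W$ and $\mathcal W_Z$.
\end{cor}

\begin{proof}
The partial sums of $\sum_kP_k\Psi$ converge pointwise to $\Psi$ on $\widetilde\cX$, and they all satisfy \eqref{eq:main} with the same constants. After the integration by parts that defines the boundary values, the assertion follows by dominated convergence.
\end{proof}

\section{Euclidean covariance is not sufficient}\label{sec:4}

Apart from the proofs of locality, symmetry was needed only in Lemma~\ref{lem:cross}. If (C3) is replaced by a power bound for $S$ at coinciding points, then temperedness, covariance, positivity and the spectrum condition remain valid. We now show that the corresponding statement fails if the conformal group is replaced by the euclidean group. For $d=4$ this is the first implication asserted in \cite{OS73}.

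\begin{thm}\label{thm:ex}
For every $d\geq2$ there exist continuous functions $S_n$ of $n$ distinct points of $\R^d$, $n\geq0$, that are euclidean invariant, are reflection positive, have the cluster property and satisfy
\begin{equation}\label{eq:E0}
|S_n(x_1,\ldots,x_n)|\leq C_n\prod_{j=1}^{n-1}\big(1+|x_j-x_{j+1}|^{1-d}\big),
\end{equation}
but for which $S_3$ is not the Fourier--Laplace transform of a tempered distribution.
\end{thm}

\begin{proof}
Let $G_m$ be the euclidean Green function of mass $m$. By scaling,
\[ |\partial_m^jG_m(x)|\leq C_jm^{-1-j}|x|^{1-d}. \]
Choose $0\leq\chi\in C_c^\infty(]1,2[)$ with integral $1$. For numbers $\Lambda_k\geq1$, put $\chi_k(m)=\Lambda_k^{-1}\chi(m/\Lambda_k)$ and
\[ \alpha_k(x)=\int\chi_k(m)G_m(x)\,dm,\qquad \beta_k(x)=\int\chi_k(m)e^{im}G_m(x)\,dm. \]
Then $|\alpha_k(x)|\leq C|x|^{1-d}$. Integration by parts gives $|\beta_k(x)|\leq C_j\Lambda_k^{-j}|x|^{1-d}$ for every $j$. We can therefore choose the $\Lambda_k$ so that
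\[ \Lambda_{k+1}\geq2\Lambda_k,\qquad \Lambda_k^k\leq e^{\sqrt{\Lambda_k}},\qquad |\beta_k(x)|\leq\Lambda_k^{-k^2}|x|^{1-d}. \]

On $\C\Omega\oplus L^2([1,\infty[)$, let $\mathbf G(x)$ be the direct sum of $1$ and multiplication by $m\mapsto G_m(x)$. Put $v_k=\chi_k^{1/2}$ and $w_k=e^{im}v_k$, and define
\[ A_N=\sum_{k=1}^N\Big(2^{-k}\big(|v_k\ra\la\Omega|+|\Omega\ra\la v_k|\big)+\Lambda_k^k|w_k\ra\la w_k|\Big), \]
\[ u_N(x_1,\ldots,x_n)=A_N\mathbf G(x_1-x_2)A_N\cdots\mathbf G(x_{n-1}-x_n)A_N\Omega,\qquad S_n^N=\la\Omega,u_N\ra. \]
For the empty tuple we put $u_N=\Omega$. The functions $S_n^N$ are euclidean invariant, and
\[ S^N_{l+n}(y_l^*,\ldots,y_1^*,x_1,\ldots,x_n)=\la u_N(y),\mathbf G(y_1^*-x_1)u_N(x)\ra. \]
For an empty tuple this holds with any choice of the missing first point. The kernels $1$ and $G_m(y^*-x)$ are positive definite on the half space $\{x_0>0\}$. Hence the sequence $(S_n^N)_n$ is reflection positive.

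The $\chi_k$ have disjoint supports. Consequently $S_n^N$ is the sum, over all partitions of $\{1,\ldots,n\}$ into intervals, of products of the following functions, with the series cut off at $k=N$:
\[ B_1=0,\qquad B_2=\sum_k4^{-k}\alpha_k(x_1-x_2), \]
\[ B_n=\sum_k4^{-k}\Lambda_k^{k(n-2)}\,\beta_k(x_1-x_2)\prod_{j=2}^{n-2}\alpha_k(x_j-x_{j+1})\ \overline{\beta_k(x_{n-1}-x_n)},\qquad n\geq3. \]
By the choice of $\Lambda_k$, these series converge and are bounded by $C_n\prod_j|x_j-x_{j+1}|^{1-d}$. Thus $S_n=\lim_NS_n^N$ exists, is invariant and reflection positive, and satisfies \eqref{eq:E0}. If $x_{l+1},\ldots,x_n$ are translated to infinity, then the terms in which $l$ and $l+1$ lie in the same interval tend to $0$. The remaining terms add up to $S_lS_{n-l}$. This is the cluster property.

Finally, for $x_0>0$ the function $G_m$ is the Fourier--Laplace transform of the measure $d\mu_m=(2\pi)^{1-d}d\mathbf p/(2p_0)$ on the mass shell. As a function of the differences, $S_3=B_3$ is therefore the Fourier--Laplace transform of
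\[ \nu=\sum_k4^{-k}\Lambda_k^k\,\nu_k\otimes\overline{\nu_k},\qquad \nu_k=\int\chi_k(m)e^{im}\mu_m\,dm. \]
This measure grows subexponentially, so it is determined by its transform. It remains to show that $\nu$ is not tempered. Choose a non-zero function $0\leq\varphi\in C_c^\infty(\R^{d-1})$, and put
\[ h_k(p)=e^{-im}\chi(m/\Lambda_k)\varphi(\mathbf p),\qquad m=(p_0^2-\mathbf p^2)^{1/2}, \]
on the forward cone. Each Schwartz seminorm of $h_k\otimes\overline{h_k}$ is bounded by a fixed power of $\Lambda_k$. On the other hand,
\[ \nu(h_k\otimes\overline{h_k})\geq C^{-1}4^{-k}\Lambda_k^{k-2}. \]
Hence $\nu$ is not tempered.
\end{proof}

\begin{rem}
The functions in Theorem~\ref{thm:ex} are not symmetric. The theorem therefore does not decide whether all axioms of \cite{OS73} together imply the Wightman axioms. It shows that any proof of such an implication would have to use symmetry already to establish temperedness.
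\end{rem}

\begin{thebibliography}{PRER12}

\bibitem[BCR98]{BCR98} Bochnak, J., M. Coste, and M.-F. Roy, ``Real Algebraic Geometry,'' Springer, Berlin, 1998

\bibitem[FK94]{FK94} Faraut, J., and A. Kor\'anyi, ``Analysis on Symmetric Cones,'' Oxford University Press, 1994

\bibitem[Gl74]{Gl74} Glaser, V., {\it On the equivalence of the Euclidean and Wightman formulation of field theory}, Comm. Math. Phys. {\bf 37} (1974), 257--272

\bibitem[HN93]{HN93} Hilgert, J., and K.-H. Neeb, ``Lie Semigroups and Their Applications,'' Lecture Notes in Math. {\bf 1552}, Springer, Berlin, 1993

\bibitem[HR13]{HR13} Hogervorst, M., and S. Rychkov, {\it Radial coordinates for conformal blocks}, Phys. Rev. D {\bf 87} (2013), 106004

\bibitem[Ho90]{Ho90} H\"ormander, L., ``The Analysis of Linear Partial Differential Operators I,'' 2nd ed., Springer, Berlin, 1990

\bibitem[KQR21]{KQR21} Kravchuk, P., J. Qiao, and S. Rychkov, {\it Distributions in CFT II. Minkowski space}, J. High Energy Phys. {\bf 08} (2021), 094; arXiv:2104.02090

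\bibitem[LM75]{LM75} L\"uscher, M., and G. Mack, {\it Global conformal invariance in quantum field theory}, Comm. Math. Phys. {\bf 41} (1975), 203--234

\bibitem[Ma77]{Ma77} Mack, G., {\it Convergence of operator product expansions on the vacuum in conformal invariant quantum field theory}, Comm. Math. Phys. {\bf 53} (1977), 155--184

\bibitem[Ne00]{Ne00} Neeb, K.-H., ``Holomorphy and Convexity in Lie Theory,'' de Gruyter, Berlin, 2000

\bibitem[NO14]{NO14} Neeb, K.-H., and G. \'Olafsson, {\it Reflection positivity and conformal symmetry}, J. Funct. Anal. {\bf 266} (2014), 2174--2224

\bibitem[OS73]{OS73} Osterwalder, K., and R. Schrader, {\it Axioms for Euclidean Green's functions}, Comm. Math. Phys. {\bf 31} (1973), 83--112

\bibitem[OS75]{OS75} ---, {\it Axioms for Euclidean Green's functions II}, Comm. Math. Phys. {\bf 42} (1975), 281--305

\bibitem[PRER12]{PRER12} Pappadopulo, D., S. Rychkov, J. Espin, and R. Rattazzi, {\it OPE convergence in conformal field theory}, Phys. Rev. D {\bf 86} (2012), 105043

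\bibitem[Qi22]{Qi22} Qiao, J., ``On the Wick Rotation of the Four-point Function in Conformal Field Theories,'' thesis, arXiv:2209.00285

\bibitem[Vl66]{Vl66} Vladimirov, V. S., ``Methods of the Theory of Functions of Many Complex Variables,'' M.I.T. Press, Cambridge, 1966

\end{thebibliography}
\end{document}
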